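\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{remk}{Remark}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}

\begin{document}

\title[The Heun equation and a constant Wronskian]
{The Heun equation and a constant Wronskian: the finite-gap property and the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The finite-gap property of the Treibich--Verdier potential is deduced from Liouville's theorem. A count at the half-periods shows that the Wronskian of an explicit invariant space has no poles, and so the annihilator of that space commutes with the Hamiltonian. Takemura's formulas for the commuting operator and the monodromy are then derived, for all integer couplings and all periods.
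\end{abstract}

\maketitle

\section{Introduction}

Let $\wp(x)$ be the Weierstrass function of the lattice $\Zint+\tau\Zint$, and put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,\frac12,-\frac{1+\tau}{2},\frac{\tau}{2})$. We study the Hamiltonian of the $BC_1$ Inozemtsev model,
\begin{equation}
H=-\frac{d^2}{dx^2}+u(x),\qquad u(x)=\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i),
\label{Ino}
\end{equation}
whose eigenvalue equation is the Heun equation in elliptic form. For integer $l_i$ this equation was solved by Darboux \cite{Dar}. Treibich and Verdier \cite{TV} proved by algebraic geometry that $u$ is then an \emph{algebro-geometric finite-gap potential}, that is, $H$ commutes with a monic differential operator of odd order.

The main theorem of Takemura's paper \cite[Theorem 3.1]{Tak3} expresses such an operator $A$ through a function $\Xi(x,E)$ which is elliptic in $x$ and polynomial in $E$. Its difficulty lies in the existence of $\Xi$, which is taken from \cite[Proposition 3.5]{Tak1}. The proof there passes through Frobenius series at the singular points, a joint eigenvector of the monodromy, and a study of the dependence on $E$.

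Other proofs of the finite-gap property are known. Gesztesy and Weikard \cite{GW} use Picard's theorem and Floquet theory. The shortest argument we know is Smirnov's \cite[Theorem 2]{Smi}, which bounds the poles of the successive KdV flows and concludes that the flows are linearly dependent. It quotes from the theory of the KdV hierarchy both the absence of logarithms in the recursion and the passage from a linear relation to $\Xi$. It bounds the order of $A$ without determining it.

The closest work to ours is Takemura's sequel \cite{Tak5}. There the commuting operator is a product of four Darboux--Crum transformations, chosen according to the parity of $\sum l_i$, and the intermediate potentials are computed. A further argument identifies this product with $A$ and settles Conjectures 1 and 2 of \cite{Tak3}. These say that the spectral polynomial is the characteristic polynomial of $H$ on a certain finite-dimensional space $V$, and that $A$ is a constant multiple of the Wronskian operator of $V$.

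In this paper the determinant is the starting point. We show directly that the Wronskian of $V$ has no poles. It is therefore constant, and the finite-gap property follows by comparing orders of differential operators. This proof uses only Liouville's theorem, linear algebra and the facts about $\wp$ listed in the appendix. It needs no Frobenius or Floquet theory, no KdV hierarchy, no intermediate potentials and no division into cases, and it gives the commuting operator in closed form.

The space $V$ comes from \cite{Tak1}, and the use of Wronskians to intertwine Schr\"odinger operators from Crum \cite{Cru}. Correa, Jakubsk\'y and Plyushchay \cite[\S\S 2.2, 3.2]{CJP} observe that the band-edge states of a smooth potential already known to be finite-gap have a constant Wronskian, so that Crum's intertwining relation becomes a commutation relation. Our contribution is the count in Proposition \ref{prop:W}, which establishes the constancy first. We have not found this count in the literature.

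The paper is arranged as follows. Sections \ref{sec:V} and \ref{sec:D} contain the whole proof of the finite-gap property. In section \ref{sec:Xi} we deduce Takemura's theorem in its exact form, including the existence and normalization of $\Xi$, together with the two former conjectures. Section \ref{sec:monod} gives a short proof of his hyperelliptic formula for the monodromy \cite[Theorem 3.7]{Tak3}, and section \ref{sec:exam} shows the count in an example. None of the results just reviewed is assumed.

Since $l_i\mapsto -l_i-1$ does not change $H$, we take $l_i\in\Zint_{\geq0}$ from now on. The period $\tau$ is any point of the upper half plane, and $\partial$ stands for $d/dx$.

\section{The invariant space and its Wronskian}\label{sec:V}

\subsection{The invariant space}$ $

Put $\Omega_i=\omega_i+\Zint+\tau\Zint$ and $\Omega=\bigcup_{i=0}^3\Omega_i$. We call $f$ even (odd) \emph{about} $\omega$ if $f(\omega+t)$ is even (odd) in $t$. Let $I$ be the set of vectors $\alpha=(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_i\in\{-l_i,\,l_i+1\}$ for which
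\[
n(\alpha)=1-\tfrac12(\alpha_0+\alpha_1+\alpha_2+\alpha_3)
\]
is an integer. The two values of $\alpha_i$ have opposite parity, so any three entries of $\alpha\in I$ may be chosen freely and they determine the fourth. The vector $\alpha^*=(1-\alpha_0,\dots,1-\alpha_3)$ is again in $I$, and $n(\alpha^*)=-n(\alpha)$.

For $\alpha\in I$ let $V_\alpha$ consist of the holomorphic functions $f$ on $\Cplx\setminus\Omega$ such that
\begin{equation}
t^{-\alpha_i}f(\omega+t)\ \mbox{ is even and holomorphic at $t=0$}
\label{local}
\end{equation}
for every $i$ and every $\omega\in\Omega_i$. The reflection about $\omega_i$ acts on $V_\alpha$ as $(-1)^{\alpha_i}$. These four signs determine $\alpha$, so the sum
\[
V=\bigoplus_{\alpha\in I}V_\alpha
\]
is direct. Translation by a period is a product of two reflections about points of $\Omega$, so it also acts on $V_\alpha$ by a sign.

\begin{prop}[cf. {\cite[\S 3.1]{Tak1}}]\label{prop:V}
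The operator $H$ preserves $V_\alpha$, and $\dim V_\alpha=\max(n(\alpha),0)$.
\end{prop}
\begin{proof}
For $\omega\in\Omega_i$ the function $u(\omega+t)-\alpha_i(\alpha_i-1)t^{-2}$ is even and holomorphic at $t=0$. If $f$ satisfies (\ref{local}), the terms in $t^{\alpha_i-2}$ therefore cancel in $Hf$, and $Hf$ satisfies (\ref{local}).

Let $\Phi=\wp_1^{\alpha_1}\wp_2^{\alpha_2}\wp_3^{\alpha_3}$, where the $\wp_i$ are the co-$\wp$ functions (see the appendix). It has order $\alpha_i$ on $\Omega_i$ for $i=1,2,3$, order $\alpha_0+2n(\alpha)-2$ on $\Omega_0$, and no other zeros or poles. About each point of $\Omega$ it has the parity of its order. Hence $f\in V_\alpha$ if and only if $f/\Phi$ is an even elliptic function, holomorphic outside $\Omega_0$, of order at least $2-2n(\alpha)$ at $0$. This means that $f/\Phi$ lies in the span of the $\wp^k$ with $0\leq k<n(\alpha)$.
\end{proof}

\subsection{The Wronskian}$ $

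Let $f_1,\dots,f_N$ be a basis of $V$, and let $W=W(f_1,\dots,f_N)=\det\bigl(f_k^{(j-1)}\bigr)_{j,k=1}^N$. A change of basis multiplies $W$ by a nonzero constant.

\begin{prop}\label{prop:W}
The dimension $N$ is odd and $W$ is a nonzero constant.
\end{prop}
\begin{proof}
Fix $i$, and let $J$ be the set of the four vectors $\alpha\in I$ with $\alpha_i=-l_i$. Then $V=V^+\oplus V^-$, where $V^+=\bigoplus_{\alpha\in J}V_\alpha$ and $V^-=\bigoplus_{\alpha\in J}V_{\alpha^*}$. Put $p=\dim V^+$ and $q=\dim V^-$. By Proposition \ref{prop:V} we have $\dim V_\alpha-\dim V_{\alpha^*}=n(\alpha)$. For $j\neq i$ the entry $\alpha_j$ takes each of the values $-l_j$ and $l_j+1$ twice on $J$, so $\sum_{\alpha\in J}\alpha_j=2$. Thus
\begin{equation}
p-q=\sum_{\alpha\in J}n(\alpha)=4-\tfrac12(-4l_i+2+2+2)=2l_i+1.
\label{count}
\end{equation}
In particular $N=p+q$ is odd.

By Gaussian elimination choose in each of $V^+$ and $V^-$ a basis whose orders at $\omega_i$ strictly increase. By (\ref{local}) these orders are at least $-l_i,\,-l_i+2,\dots$ in $V^+$ and at least $l_i+1,\,l_i+3,\dots$ in $V^-$. Every term of the determinant $W$ contains $0+1+\dots+(N-1)$ differentiations. So the order of $W$ at $\omega_i$ is at least
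\[
\sum_{k=0}^{p-1}(2k-l_i)+\sum_{k=0}^{q-1}(2k+l_i+1)-\binom{p+q}{2}
=\frac{(p-q)(p-q-2l_i-1)}{2},
\]
which is zero by (\ref{count}).

Translation by a period changes $W$ at most by a sign. Hence $W$ is entire and bounded, and so it is constant. It is nonzero because the $f_k$ are linearly independent meromorphic functions.
\end{proof}

We write
\begin{equation}
N=2g+1=\frac12\sum_{\alpha\in I}|n(\alpha)|.
\label{genus}
\end{equation}

\section{Finite-gap property}

\subsection{The commuting operator}\label{sec:D}$ $

\begin{thm}\label{thm:D}
The monic differential operator $D$ of order $2g+1$ given by
\begin{equation}
Df=W(f_1,\dots,f_{2g+1},f)/W
\label{Ddef}
\end{equation}
commutes with $H$. Thus $u$ is an algebro-geometric finite-gap potential.
\end{thm}
\begin{proof}
The coefficient of $\partial^{N-1}$ in $D$ is $-W'/W=0$. Hence $[D,\partial^2]$, like $[D,u]$, has order less than $N$, and so does $[D,H]$. Since $DV=0$ and $HV\subset V$, the operator $[D,H]$ annihilates $V$. But an operator of order less than $N$ which annihilates $V$ is zero, because its coefficients solve a homogeneous linear system with determinant $W\neq0$.
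\end{proof}

\begin{remk}
This last step is the case $W'=0$ of the Darboux--Crum intertwining relation \cite{Cru}, \cite[Proposition 2.1]{Tak5}.
\end{remk}

\subsection{The function $\Xi$ and the spectral curve}\label{sec:Xi}$ $

To reach the formula of \cite{Tak3} we expand $D$ in powers of $H$. This is a standard device, used in the same setting in \cite{Tak5} and \cite[\S 2.2]{TakS}. The normalization of $\Xi$ will come from the next fact, whose argument is close to that of \cite[Theorem 3.8]{Tak1}.

\begin{prop}\label{prop:simple}
Every eigenspace of $H$ in $V$ is one-dimensional.
\end{prop}
\begin{proof}
Otherwise, since $H$ preserves each summand of $V$, there are independent eigenfunctions $f\in V_\alpha$ and $h\in V_\beta$ with the same eigenvalue. Then $fh'-f'h$ is a nonzero constant. If $\alpha_i=\beta_i$ for some $i$, this constant would be odd about $\omega_i$. So $\beta=\alpha^*$, which is impossible because one of $V_\alpha$ and $V_{\alpha^*}$ is zero.
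\end{proof}

Part (ii) of the following theorem is \cite[Theorem 3.1]{Tak3}, and part (i) is the result of \cite{Tak1} on which it rests. A prime always denotes the derivative in $x$.

\begin{thm}\label{thm:A}
(i) The equation
\begin{equation}
\Xi'''-4(u-E)\Xi'-2u'\Xi=0
\label{prodDE}
\end{equation}
has exactly one solution of the form
\begin{equation}
\Xi(x,E)=c_0(E)+\sum_{i=0}^3\sum_{j=0}^{l_i-1}b^{(i)}_j(E)\wp(x+\omega_i)^{l_i-j}
\label{Fx}
\end{equation}
in which $c_0$ and the $b^{(i)}_j$ are polynomials without a common zero and $c_0$ is monic. Moreover $\deg c_0=g$ and $\deg b^{(i)}_j<g$, with $g$ as in (\ref{genus}).

(ii) Write $\Xi=\sum_{j=0}^g a_j(x)E^{g-j}$. The operator
\begin{equation}
A=\sum_{j=0}^g\Bigl(a_j\partial-\frac12a_j'\Bigr)H^{g-j}
\label{Adef}
\end{equation}
equals $(-1)^gD$. In particular it commutes with $H$.
\end{thm}
\begin{proof}
The operators $H^k$ and $\partial H^k$ have orders $2k$ and $2k+1$ and leading coefficient $(-1)^k$. So there is a unique expansion
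\[
(-1)^gD=\sum_{j=0}^g(a_j\partial+r_j)H^{g-j},
\]
where $a_0=1$ and the $a_j$, $r_j$ are meromorphic with poles only in $\Omega$. Now $D$ is the only monic operator of order $N$ annihilating $V$. It is therefore invariant under translation by periods, and it changes sign under $x\mapsto-x$ because $N$ is odd. Hence the $a_j$ are even elliptic functions and the $r_j$ are odd. Define $\Xi=\sum a_jE^{g-j}$ and $R=\sum r_jE^{g-j}$.

Fix a disc in $\Cplx\setminus\Omega$, and let $S_E$ be the two-dimensional space of solutions of $Hf=Ef$ on it. For $f\in S_E$ we have $(-1)^gDf=\Xi f'+Rf$, so Theorem \ref{thm:D} gives
\[
0=(E-H)(\Xi f'+Rf)=(\Xi'+2R)'f'+\bigl(R''+2(u-E)\Xi'+u'\Xi\bigr)f.
\]
The values of $f$ and $f'$ at a point are arbitrary, so both coefficients vanish. By the first, the odd function $\Xi'+2R$ is constant, whence $R=-\Xi'/2$. This gives (ii), and the vanishing of the second coefficient becomes (\ref{prodDE}). It remains to check that our $\Xi$ is the function described in (i).

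Fix $E$. If $ct^\nu$ is the leading term of $\Xi(\omega_i+t,E)$, the coefficient of $t^{\nu-3}$ in (\ref{prodDE}) is $c(\nu-1)(\nu+2l_i)(\nu-2l_i-2)$. So $\nu\geq-2l_i$. As this holds for all $E$, each $a_j$ has a pole of order at most $2l_i$ at $\omega_i$. This proves (\ref{Fx}), and $a_0=1$ shows that $c_0$ is monic of degree $g$ and that $\deg b^{(i)}_j<g$. At a common zero $E$ of these polynomials $D$ would annihilate $S_E$. The kernel of $D$ on the disc is $V$, so this would contradict Proposition \ref{prop:simple}.

For uniqueness, consider all nonzero solutions of (\ref{prodDE}) that are polynomial in $E$. The highest power of $E$ in (\ref{prodDE}) shows that their leading coefficients are constant in $x$. By successive subtraction of leading terms, each of them is $c(E)\Xi_0$, where $c$ is a polynomial and $\Xi_0$ is a fixed solution of least degree. The conditions in (i) force $c$ to be constant and determine its value.
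\end{proof}

\begin{prop}[cf. {\cite[Proposition 3.2]{Tak3}}, \cite{Tak5}]\label{prop:Q}
The expression
\begin{equation}
Q(E)=(E-u)\Xi^2+\tfrac12\Xi\Xi''-\tfrac14(\Xi')^2
\label{Qdef}
\end{equation}
does not depend on $x$, and $A^2+Q(H)=0$. Moreover $Q$ is the monic characteristic polynomial $P$ of $H$ on $V$.
\end{prop}
\begin{proof}
In the coordinates $(f(x),f'(x))$ the operator $A$ acts on $S_E$ by the matrix
\begin{equation}
\begin{pmatrix}-\Xi'/2&\Xi\\ (u-E)\Xi-\Xi''/2&\Xi'/2\end{pmatrix},
\label{matrix}
\end{equation}
which has trace $0$ and determinant $Q$. So $Q=\det(A|_{S_E})$ is independent of $x$, and $A^2=-Q(E)$ on $S_E$. The differential operator $A^2+Q(H)$ thus has an infinite-dimensional kernel and must vanish.

It follows that $Q(H)V=0$. By Proposition \ref{prop:simple}, $P$ is also the minimal polynomial of $H$ on $V$, so $P$ divides $Q$. Both are monic of degree $2g+1$.
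\end{proof}

\begin{remk}
The identities $P=Q$ and $A=(-1)^gD$ are Conjectures 1 and 2 of \cite{Tak3}, first proved in general in \cite{Tak5}. The argument above applies even when $Q$ has multiple roots. The arithmetic genus of the spectral curve $\Gamma\colon y^2=-Q(E)$ is the number $g$ in (\ref{genus}).
\end{remk}

\subsection{Monodromy}\label{sec:monod}$ $

Let $(E,y)\in\Gamma$. By (\ref{matrix}), $y$ is an eigenvalue of $A$ on $S_E$. The function $\Xi(\cdot,E)$ is not identically zero, so an eigenvector $\Lambda$ has the logarithmic derivative
\begin{equation}
w=\frac{\Lambda'}{\Lambda}=\frac{y+\Xi'/2}{\Xi}.
\label{wdef}
\end{equation}
Up to a constant factor $\Lambda$ is therefore the solution $\sqrt{\Xi}\exp\int\sqrt{-Q(E)}\,dx/\Xi$ used in \cite{Tak3}, with $\sqrt{-Q(E)}=y$. The function $w$ is elliptic and satisfies
\begin{equation}
w'+w^2=u-E.
\label{Ric}
\end{equation}
Consequently its poles are simple, and for each residue $r$ the number $r(r-1)$ is $0$ or one of the $l_i(l_i+1)$. The residues are thus integers, and $\Lambda$ extends to a meromorphic function on $\Cplx$.

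Fix a period $T\in\Zint+\tau\Zint$. Since $w$ is elliptic, $\Lambda(x+T)=B(E,y)\Lambda(x)$ for a constant $B(E,y)\neq0$. Put
\[
Q_T(E)=\int_\varepsilon^{\varepsilon+T}\Xi(x,E)\,dx,
\]
the path avoiding $\Omega$. This polynomial depends neither on $\varepsilon$ nor on the path, because $\Xi$ is elliptic and has no residues.

\begin{thm}[cf. {\cite[Theorem 3.7 and Corollary 3.8]{Tak3}}]\label{thm:monod}
Join $E_0$ to $E_*$ by a piecewise smooth path which meets the zeros of $Q$ only finitely often. Choose $y=\sqrt{-Q(E)}$ continuously along it, with end values $y_0$ and $y_*$. Then
\begin{equation}
B(E_*,y_*)=B(E_0,y_0)\exp\left(-\frac12\int_{E_0}^{E_*}\frac{Q_T(E)}{\sqrt{-Q(E)}}\,dE\right).
\label{monod}
\end{equation}
The factor $B(E_0,y_0)$ is $1$ or $-1$ when $\Lambda$ is $T$-periodic or $T$-antiperiodic at $E_0$, and one of these holds whenever $Q(E_0)=0$.
\end{thm}
\begin{proof}
Given a point $(E,y)$ of $\Gamma$, choose a path $\gamma$ from some $\varepsilon$ to $\varepsilon+T$ which avoids $\Omega$ and the zeros of $\Xi(\cdot,E)$. The same path serves for all nearby points. Thus $\int_\gamma w\,dx$ is a continuous local branch of $\log B$ on $\Gamma$, holomorphic in $E$ where $y\neq0$.

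Let $y\neq0$, and denote $\partial/\partial E$ by a dot. Equation (\ref{Ric}) gives $\dot w'+2w\dot w=-1$. Multiplying by $\Xi$ and using (\ref{wdef}), we get
\[
(\Xi\dot w)'+2y\dot w=-\Xi.
\]
As $\Xi\dot w$ is elliptic, integration over $\gamma$ yields $2y\,\frac{d}{dE}\log B=-Q_T(E)$. Integrating in $E$ gives (\ref{monod}). At zeros of $Q$ the improper integral converges and the formula persists, since $\log B$ is continuous there. Finally, if $y_0=0$, then $\Lambda^2$ is a constant multiple of $\Xi(\cdot,E_0)$ by (\ref{wdef}), so $B(E_0,y_0)^2=1$.
\end{proof}

\begin{remk}
Differentiating the Riccati equation in $E$ is a classical way to compute the variation of the quasi-momentum. For smooth finite-gap potentials formula (\ref{monod}) goes back to \cite{Hoc,MvM}.
\end{remk}

\subsection{Example}\label{sec:exam}$ $

Take $(l_0,l_1,l_2,l_3)=(2,1,0,0)$, as in \cite[\S 3.4.2]{Tak3}. The vectors $\alpha\in I$ with $n(\alpha)>0$ are $(-2,-1,1,0)$, $(-2,-1,0,1)$ and $(-2,2,0,0)$. So $V$ has the basis
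\[
\wp_2/\wp_1,\qquad \wp\,\wp_2/\wp_1,\qquad \wp_3/\wp_1,\qquad \wp\,\wp_3/\wp_1,\qquad \wp_1^2 .
\]
The lower bounds for the orders in the proof of Proposition \ref{prop:W} are as follows.
\[
\begin{array}{|c||c|c|c|}
\hline
\mbox{point}&(p,q)&V^+&V^-\\ \hline
\omega_0&(5,0)&-2,\,0,\,2,\,4,\,6&\\
\omega_1&(4,1)&-1,\,1,\,3,\,5&2\\
\omega_2,\ \omega_3&(3,2)&0,\,2,\,4&1,\,3\\ \hline
\end{array}
\]
In each row the five bounds add up to $10$, the number of differentiations in a Wronskian of five functions. Hence $W$ is constant, and the fifth-order operator (\ref{Ddef}) commutes with $-\partial^2+6\wp(x)+2\wp(x+\frac12)$.

\appendix
\section{Elliptic functions}

We have used three classical facts (see \cite[Chapter XX]{WW}).

(a) The function $\wp$ is even about every point of $\Omega$ and holomorphic outside $\Omega_0$, and $\wp(t)=t^{-2}+O(t^2)$ as $t\to0$.

(b) For $i=1,2,3$ the function $\wp(x)-\wp(\omega_i)$ has double zeros on $\Omega_i$ and no other zeros. It therefore has a meromorphic square root $\wp_i$ on $\Cplx$, the co-$\wp$ function, with simple zeros on $\Omega_i$ and simple poles on $\Omega_0$. Since $\wp_i^2$ is even about every $\omega\in\Omega$, the function $\wp_i$ is even or odd about $\omega$, according to the parity of its order there.

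(c) Suppose that an even elliptic function is holomorphic outside $\Omega$ and has a pole of order at most $2m_i$ at $\omega_i$, where $m_i\geq0$. Then it is a linear combination of $1$ and the $\wp(x+\omega_i)^k$ with $1\leq k\leq m_i$. To see this, subtract such a combination to remove the principal parts, and apply Liouville's theorem.

\end{document}
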